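\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\divv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Energy identity for stationary biharmonic maps]{A short proof of the energy identity for stationary biharmonic maps into spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy identity of Guo, Wang and Xiang expresses the defect density of a sequence of sphere-valued stationary biharmonic maps as a finite sum of bubble energies. We give a short proof of it in all dimensions $n\ge4$. On a well chosen four-dimensional slice the Laplacians of the maps are bounded in $W^{1,4/3}$, and the identity becomes Pythagoras' theorem for their profile decomposition. The proof needs no monotonicity formula, no small energy regularity in dimension $n$, no neck analysis and no Lorentz spaces.
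\end{abstract}

\maketitle

\section{Introduction and main results}

An energy identity says that the energy lost in a weak limit of critical points is carried entirely by bubbles. Above the critical dimension, such a result was first obtained by Lin and Rivi\`ere \cite{LR}, for stationary harmonic maps into spheres. Guo, Wang and Xiang \cite{GWX} recently adapted that argument to biharmonic maps. The purpose of this note is to give a simpler proof of their theorem.

We begin with the definitions. For an open set $\Omega\subset\R^n$ and a map $u\in H^2_{\loc}(\Omega,\Sph^{m-1})$, put
\[
E(u,\Omega)=\int_\Omega|\Delta u|^2\,dx .
\]
The map $u$ is \emph{weakly biharmonic} if it is critical for outer variations, that is, if $\int\Delta u\cdot\Delta\big(\zeta-(\zeta\cdot u)u\big)=0$ for all $\zeta\in C_0^\infty(\Omega,\R^m)$. Write $a\wedge b=a\otimes b-b\otimes a$. It is known \cite{W1} that $u$ is weakly biharmonic if and only if it satisfies, in distributions, the conservation law
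\begin{equation}\label{eq:law}
\Delta\omega=2\divv(\Delta u\wedge\nabla u),\qquad\text{where }\omega=\Delta u\wedge u .
\end{equation}
Indeed, \eqref{eq:law} says that $\int\Delta u\cdot\Delta(Au)=0$ for all antisymmetric matrix fields $A\in C_0^\infty$. By mollification, both conditions extend to compactly supported $\zeta,A\in H^2\cap L^\infty$. They then coincide, because $Au\perp u$ and $\zeta-(\zeta\cdot u)u=(\zeta\wedge u)u$.

\begin{definition}
A weakly biharmonic map $u$ is \emph{stationary} if it is also critical for inner variations, that is, if for all $\xi\in C_0^\infty(\Omega,\R^n)$
\begin{equation}\label{eq:stat}
\int_\Omega|\Delta u|^2\divv\xi=\sum_{j=1}^n\int_\Omega\Delta u\cdot\big(4\nabla\partial_ju\cdot\nabla\xi^j+2\,\partial_ju\,\Delta\xi^j\big).
\end{equation}
\end{definition}

Chang, Wang and Yang \cite{CWY} proved that \emph{every weakly biharmonic map from an open subset of $\R^4$ into a sphere is smooth}, and that stationary ones are partially regular when $n\ge5$. General targets were treated by Wang \cite{W2,W3}. Scheven \cite{Sch}, following Lin \cite{Lin}, showed that the energy lost by a weakly convergent sequence of stationary biharmonic maps concentrates on an $(n-4)$-rectifiable set. The remaining problem is to identify its density.

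For $n=4$, energy identities for biharmonic maps go back to Wang--Zheng \cite{WZ1,WZ2}, Hornung--Moser \cite{HM} and Laurain--Rivi\`ere \cite{LaR}; see also Breiner--Lamm \cite{BL}. For harmonic maps in higher dimensions, Naber and Valtorta \cite{NV} removed the restriction on the target, and the Hessian bound on which \cite{LR} rests has now been extended to all closed targets \cite{DWW,Li}. For biharmonic maps with $n\ge5$, the only earlier proof known to us is the one in \cite{GWX}. The statement is as follows.

\begin{theorem}[{\cite{GWX}}]\label{thm:main}
Let $n\ge4$, and let $u_k\in H^2(B_1^n,\Sph^{m-1})$ be stationary biharmonic maps with $u_k\wto u$ in $H^2$. Suppose that, as Radon measures,
\[
|\Delta u_k|^2dx\wto|\Delta u|^2dx+\nu,\qquad\nu=\Theta_\nu\,\HH^{n-4}\llcorner\Sigma,
\]
where $\Sigma$ is countably $(n-4)$-rectifiable. Then for $\HH^{n-4}$-a.e.\ $x\in\Sigma$ there are finitely many nonconstant smooth biharmonic maps $\phi_1,\dots,\phi_{l_x}\colon\R^4\to\Sph^{m-1}$ such that
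\[
\Theta_\nu(x)=\sum_{i=1}^{l_x}E(\phi_i,\R^4).
\]
\end{theorem}

Our proof has three steps.
\begin{enumerate}
\item Blow up at a generic point of $\Sigma$. A single vector field in \eqref{eq:stat} shows that the derivatives along $\Sigma$ disappear.
\item Choose a transversal four-dimensional slice whose energy tends to $\Theta_\nu(x)$ and on which the Laplacians are bounded in $W^{1,4/3}$.
\item Split these Laplacians into weak limits under translations and dilations. The pieces are asymptotically orthogonal in $L^2$, the remainder tends to zero, and each piece is the Laplacian of a bubble.
\end{enumerate}

The main simplification is in the third step. The argument of \cite{GWX} takes a first bubble from Scheven's analysis, which depends on the monotonicity formula and on small energy regularity. It then reduces to the case of one bubble, excludes energy on dyadic annuli by a further blow-up, and controls the neck by $L^{(2,1)}$--$L^{(2,\infty)}$ duality. All of this becomes unnecessary once bubbles are taken as \emph{weak} limits. The equation \eqref{eq:law} passes to weak limits, and orthogonality accounts for their energies. We also need only $\nabla u\in L^4$, which is immediate in every dimension, in place of the bound in $L^{(4,2)}$ used in \cite{GWX}. Apart from \eqref{eq:law}, the only result on biharmonic maps that we quote is the four-dimensional smoothness theorem stated above.

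Several ingredients are borrowed. Blowing up and then selecting a slice by maximal functions and Allard's strong constancy lemma \cite{All} is the scheme of \cite{Lin,LR,GWX}. We prove the form of Allard's lemma that we need by the singular integral argument of \cite{DDG}. Third derivative bounds are derived from \eqref{eq:law} in \cite{BL,GWX}. Lemma \ref{lem:profile} is a special case of Solimini's profile decomposition \cite{Sol}. We include its proof, which combines the usual Hilbert space induction \cite{Ger,TF} with Hedberg's trick \cite{Hed}.

\section{Proof of the energy identity}

Put $d=n-4$ and write $x=(y,z)\in\R^d\times\R^4$. If $d=0$, the variable $y$ is simply absent. We write $\|\cdot\|_p$ for the $L^p$ norm on the whole space, $\Gamma$ for the fundamental solution of the Laplacian, and $M$ for the centered Hardy--Littlewood maximal operator. We use freely the maximal theorem, the Calder\'on--Zygmund estimates and the Hardy--Littlewood--Sobolev inequality \cite{St}. We also use that a Sobolev function $f$ satisfies, for a.e.\ $a$ and all balls $B_r(a)$ in its domain,
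\begin{equation}\label{eq:poinc}
\fint_{B_r(a)}|f-f(a)|\le Cr\sup_{0<s\le r}\fint_{B_s(a)}|\nabla f| .
\end{equation}
This is Poincar\'e's inequality, summed over dyadic balls around a Lebesgue point.

\subsection{Blow-up at a generic point}

Differentiating $|u|^2=1$ twice gives $|\partial_ju|^2=-u\cdot\partial_{jj}u$. Hence every sphere-valued $H^2_{\loc}$ map satisfies
\begin{equation}\label{eq:sphere}
|\nabla u|^2\le|\Delta u|,\qquad|\nabla_yu|^2\le|\Delta_yu|,\qquad\Delta u=\omega u-|\nabla u|^2u .
\end{equation}
The next lemma contains everything that we need from the conservation law.

\begin{lemma}\label{lem:law}
{\rm(i)} Let $v_k\colon\Omega\to\Sph^{m-1}$ be weakly biharmonic, with $\Delta v_k$ bounded in $L^2_{\loc}$. Then $v_k$ is bounded in $H^2_{\loc}$, and $\nabla\Delta v_k$ is bounded in $L^{4/3}_{\loc}$. Every weak $H^2_{\loc}$ limit of $v_k$ is weakly biharmonic.

{\rm(ii)} There is $\epsilon_0>0$ such that $E(\phi,\R^4)\ge\epsilon_0$ for every nonconstant biharmonic map $\phi\colon\R^4\to\Sph^{m-1}$.
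\end{lemma}

\begin{proof}
(i) The $H^2_{\loc}$ bound is the interior estimate for the Laplacian. By \eqref{eq:sphere}, $\nabla v_k$ is bounded in $L^4_{\loc}$, so $|\nabla^2v_k||\nabla v_k|$ is bounded in $L^{4/3}_{\loc}$. The interior $L^{4/3}$ estimate for \eqref{eq:law} then bounds $\nabla\omega_k$ in $L^{4/3}_{\loc}$, where $\omega_k=\Delta v_k\wedge v_k$. Differentiating the last identity in \eqref{eq:sphere} gives
\[
|\nabla\Delta v_k|\le C\big(|\nabla\omega_k|+|\nabla^2v_k||\nabla v_k|\big),
\]
which proves the second bound. Finally, weak convergence in $H^2_{\loc}$ implies strong convergence in $H^1_{\loc}$, so both products in \eqref{eq:law} pass to the limit.

(ii) We may assume that $\Delta\phi\in L^2$. Then $\nabla\phi\in L^4$ and $\omega=\Delta\phi\wedge\phi\in L^2$. A harmonic function in $L^q(\R^4)$, $q<\infty$, vanishes. Therefore $\nabla\phi=\nabla\Gamma*\Delta\phi$ and $\omega=2\sum_j\partial_j\Gamma*(\Delta\phi\wedge\partial_j\phi)$, and the Hardy--Littlewood--Sobolev inequality gives
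\[
\|\nabla\phi\|_4\le C\|\Delta\phi\|_2,\qquad\|\omega\|_2\le C\|\Delta\phi\|_2\|\nabla\phi\|_4 .
\]
By \eqref{eq:sphere}, $0<\|\Delta\phi\|_2\le\|\omega\|_2+\|\nabla\phi\|_4^2\le C\|\Delta\phi\|_2^2$.
\end{proof}

Now let $u_k$ be as in Theorem \ref{thm:main}. Where $\Theta_\nu=0$, the theorem holds with the empty sum. At $\HH^d$-a.e.\ other point $x_0\in\Sigma$, two standard facts hold as $r\to0$. First, the measures $r^{-d}\nu(x_0+r\,\cdot)$ converge to $\Theta\,\HH^d\llcorner P$, where $\Theta=\Theta_\nu(x_0)$ and $P$ is a $d$-plane \cite[\S11]{Sim}. Second, $r^{-d}\int_{B_r(x_0)}|\Delta u|^2\to0$ \cite[\S2.4.3]{EG}.

Fix such a point, and rotate so that $P=\{z=0\}$. A diagonal argument gives $j_k\to\infty$ and $\rho_k\to0$ such that the stationary biharmonic maps $v_k(x)=u_{j_k}(x_0+\rho_kx)$ satisfy
\begin{equation}\label{eq:flat}
|\Delta v_k|^2dx\wto\Theta\,\HH^d\llcorner P\qquad\text{in }B_3^n .
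\end{equation}
In particular, Lemma \ref{lem:law}(i) applies to $v_k$ on $B_3^n$. We fix $\chi\in C_0^\infty(B_3^n)$ with $0\le\chi\le1$ and $\chi=1$ on $B_2^n$.

\begin{lemma}\label{lem:tang}
We have $|z|\Delta v_k\to0$ and $\nabla\nabla_yv_k\to0$ in $L^2_{\loc}(B_3^n)$, and $\nabla_yv_k\to0$ in $L^4_{\loc}(B_3^n)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:flat}. Since $|z|^{-1}\in L^2_{\loc}$, it implies that $\Delta v_k\to0$ in $L^1_{\loc}$. So $\nabla v_k\to0$ in $L^2_{\loc}$, by \eqref{eq:sphere}.

Let $0\le\varphi\in C_0^\infty(B_3^n)$ have support $K$, and insert $\xi=\varphi(x)(0,z)$ in \eqref{eq:stat}. The terms in which $\varphi$ is not differentiated are $4\varphi|\Delta v_k|^2$ on the left and $4\varphi\,\Delta v_k\cdot\Delta_zv_k$ on the right. Thus
\[
\Big|\int\varphi\,\Delta v_k\cdot\Delta_yv_k\Big|\le C_\varphi\int_K\big(|z||\Delta v_k||\nabla^2v_k|+|\Delta v_k||\nabla v_k|\big)\to0 .
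\]
Two integrations by parts, valid in $H^2$ by density, give
\[
\Big|\int\varphi\big(|\nabla\nabla_yv_k|^2-\Delta v_k\cdot\Delta_yv_k\big)\Big|\le C_\varphi\int_K|\nabla v_k||\nabla^2v_k|\to0 .
\]
This proves the second claim. The third follows from $|\nabla_yv_k|^2\le|\Delta_yv_k|$.
\end{proof}

\subsection{Reduction to dimension $4$}

Set
\[
U_k=\chi\Delta v_k,\qquad F_k(y)=\int_{\R^4}|U_k(y,z)|^2\,dz .
\]
By \eqref{eq:flat}, $F_k$ is bounded in $L^1(\R^d)$ and converges in distributions to $F=\Theta\chi(\cdot,0)^2$. Stationarity improves this convergence.

\begin{lemma}[Reduction lemma]\label{lem:red}
$F_k\to\Theta$ in measure on $B_1^d$.
\end{lemma}

\begin{proof}
We may assume that $d\ge1$. Let $j\le d$, take $\xi=\psi e_j$ in \eqref{eq:stat}, and integrate the last term by parts once. This is allowed because $\Delta v_k\cdot\partial_jv_k\in W^{1,1}_{\loc}$ by Lemma \ref{lem:law}(i). We obtain
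\[
\partial_j|\Delta v_k|^2=\sum_{l=1}^n\partial_lS_k^{jl},\qquad S_k^{jl}=2\Delta v_k\cdot\partial_{jl}v_k-2\,\partial_l\Delta v_k\cdot\partial_jv_k .
\]
By Lemmas \ref{lem:law}(i) and \ref{lem:tang} and H\"older's inequality, $S_k^{jl}\to0$ in $L^1_{\loc}$. Multiplying by $\chi^2$ and integrating in $z$ gives $\nabla F_k=\divv A_k+b_k$ on $\R^d$, where
\[
A_k^{jl}=\int\chi^2S_k^{jl}\,dz,\qquad b_k^j=\int\Big(|\Delta v_k|^2\partial_j\chi^2-\sum_{l=1}^nS_k^{jl}\partial_l\chi^2\Big)dz .
\]
These functions are supported in a fixed ball, $\|A_k\|_1\to0$, and $\|b_k\|_1\le C$. Mollifying all three at a scale so small that $F_k$ changes by less than $1/k$ in $L^1$, we may assume that they are smooth. Then
\[
F_k=\Gamma*\Delta F_k=\Gamma*\divv\divv A_k+\sum_{j=1}^d\partial_j\Gamma*b_k^j=:p_k+q_k .
\]
Since $\|A_k\|_1\to0$, we have $p_k\to0$ in distributions. By the weak $(1,1)$ Calder\'on--Zygmund inequality, also $p_k\to0$ in measure. Since $\nabla\Gamma\in L^1_{\loc}$, the Kolmogorov--Riesz criterion shows that $q_k$ is precompact in $L^1_{\loc}$. Its distributional limit is $F$, so $q_k\to F$ in $L^1_{\loc}$. Finally, $F=\Theta$ on $B_1^d$.
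\end{proof}

We can now choose the slice. Let $N_k=M(\chi|\nabla_yv_k|)$, where $M$ acts in the variable $y$ for each fixed $z$. By the maximal theorem and Lemma \ref{lem:tang}, $N_k\to0$ in $L^4(\R^n)$. Together with Lemmas \ref{lem:tang} and \ref{lem:red}, this shows that
\[
\alpha_k(y)=|F_k(y)-\Theta|+\int_{\R^4}\big(|z|^2|U_k|^2+\chi^2|\Delta_yv_k|^2+N_k^4\big)\,dz
\]
tends to zero in measure on $B_1^d$. By Lemma \ref{lem:law}(i) and the weak $(1,1)$ bound for $M$, there is a constant $C$, independent of $k$, such that
\[
MF_k(y)+\int_{\R^4}|\nabla U_k|^{4/3}\,dz\le C
\]
on a subset of $B_1^d$ of at least half its measure. Choose $y_k$ in this subset with $\alpha_k(y_k)\to0$, and put
\[
f_k=v_k(y_k,\cdot),\qquad g_k=U_k(y_k,\cdot).
\]
By Fubini's theorem we may avoid a null set of $y_k$, so that restriction to the slice commutes with $z$-derivatives and \eqref{eq:poinc} holds for $v_k(\cdot,z)$ at $y_k$ for a.e.\ $z\in B_1^4$. We then have
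\begin{gather}
\|g_k\|_2^2\to\Theta,\qquad\|\nabla g_k\|_{4/3}\le C,\qquad MF_k(y_k)\le C,\label{eq:s1}\\
\big\||z|g_k\big\|_2+\|g_k-\Delta f_k\|_{L^2(B_1^4)}+\|N_k(y_k,\cdot)\|_4\to0,\label{eq:s2}
\end{gather}
and, for a.e.\ $z\in B_1^4$ and all $0<r<1/2$,
\begin{equation}\label{eq:s3}
\fint_{B_r^d(y_k)}|v_k(y,z)-f_k(z)|\,dy\le CrN_k(y_k,z).
\end{equation}

\subsection{Profile decomposition of $g_k$}

For $a\in\R^4$ and $r>0$, let
\[
T_{a,r}h(z)=r^2h(a+rz).
\]
These operators form a group $\mathcal G$ of unitary operators on $L^2(\R^4,\R^m)$, and they preserve $\|\nabla h\|_{4/3}$. A \emph{profile} of $(g_k)$ is a nonzero weak $L^2$ limit, along a subsequence, of $T_kg_k$ with $T_k\in\mathcal G$. The following lemma uses nothing about $g_k$ except its bounds.

\begin{lemma}\label{lem:profile}
Suppose that $\|g_k\|_2+\|\nabla g_k\|_{4/3}\le C$, and that every profile $g$ satisfies $\|g\|_2^2\ge\epsilon_0>0$. Then there are finitely many profiles $g^1,\dots,g^l$ such that, along a subsequence, $\|g_k\|_2^2\to\sum_{i=1}^l\|g^i\|_2^2$.
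\end{lemma}

\begin{proof}
For $h\in L^2$ with $\nabla h\in L^{4/3}$, put $\delta(h)=\sup_{T\in\mathcal G}\big|\int_{B_1^4}Th\big|$. The mean of $h$ over any ball of radius $r$ has size at most $Cr^{-2}\delta(h)$. So \eqref{eq:poinc} gives
\[
|h(z)|\le Cr^{-2}\delta(h)+Cr\,M|\nabla h|(z)\qquad\text{for a.e.\ $z$ and all }r>0 .
\]
Optimizing in $r$ yields $|h|^2\le C\delta(h)^{2/3}(M|\nabla h|)^{4/3}$, and therefore
\begin{equation}\label{eq:refined}
\|h\|_2^2\le C\,\delta(h)^{2/3}\,\|\nabla h\|_{4/3}^{4/3}.
\end{equation}

We construct the profiles by induction, starting from $l=0$ and passing to subsequences as needed. Suppose that we have profiles $g^1,\dots,g^l$ and operators $T_k^i\in\mathcal G$ such that $h_k=g_k-\sum_{i\le l}(T_k^i)^{-1}g^i$ satisfies
\begin{equation}\label{eq:ind}
T_k^ih_k\wto0\quad(i\le l),\qquad\|g_k\|_2^2=\sum_{i\le l}\|g^i\|_2^2+\|h_k\|_2^2+o(1).
\end{equation}
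If $\|h_k\|_2\to0$, we are done, so suppose not. By lower semicontinuity $\nabla g^i\in L^{4/3}$, and so $\|\nabla h_k\|_{4/3}$ is bounded. By \eqref{eq:refined}, $\delta(h_k)$ stays away from zero along a subsequence. Hence there are $T_k\in\mathcal G$ with $T_kh_k\wto g\ne0$.

Fix $i\le l$ and write $V_k=T_k(T_k^i)^{-1}=T_{a_k,r_k}$. The parameters $(a_k,r_k)$ leave every compact subset of $\R^4\times(0,\infty)$. Otherwise $V_k^*$ would converge strongly along a subsequence, and we would get $T_kh_k=V_kT_k^ih_k\wto0$. Pairing functions in $C_0^\infty$ now shows that $V_k$, and hence also $V_k^{-1}=V_k^*$, tends to zero in the weak operator topology.

It follows that $T_k(g_k-h_k)\wto0$, so $g$ is a profile. It also follows that $h_k'=h_k-T_k^{-1}g$ satisfies $T_k^ih_k'\wto0$ for $i\le l$. Clearly $T_kh_k'\wto0$, and
\[
\|h_k'\|_2^2=\|T_kh_k-g\|_2^2=\|h_k\|_2^2-\|g\|_2^2+o(1).
\]
Thus \eqref{eq:ind} holds for $l+1$, with $g^{l+1}=g$ and $T_k^{l+1}=T_k$. Since \eqref{eq:ind} forces $l\epsilon_0\le C^2$, the process stops.
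\end{proof}

It remains to identify the profiles on our slice.

\begin{proposition}\label{prop:bubble}
Every profile $g$ of $g_k=U_k(y_k,\cdot)$ has the form $g=\Delta\phi$, where $\phi\colon\R^4\to\Sph^{m-1}$ is a nonconstant smooth biharmonic map.
\end{proposition}

\begin{proof}
Let $T_kg_k\wto g\ne0$, with $T_k=T_{z_k,r_k}$. We first claim that $s_k=|z_k|+r_k\to0$. By \eqref{eq:s2}, $|z_k+r_kz|\,T_kg_k\to0$ in $L^2$. If $s_k\ge c>0$ along a subsequence, we may assume that $(z_k,r_k)/s_k\to(a,b)\ne(0,0)$. Dividing by $s_k$, we find $|a+bz|\,g=0$ a.e., which contradicts $g\ne0$.

Now rescale in all $n$ variables, and set
\[
w_k(y,z)=v_k(y_k+r_ky,\,z_k+r_kz),\qquad\phi_k(z)=f_k(z_k+r_kz).
\]
Let $Q_R=B_R^d\times B_R^4$. For fixed $R$ and large $k$, the rescaling maps $Q_R$ into $B_2^n$, where $\chi=1$. So \eqref{eq:s1} gives
\[
\int_{Q_R}|\Delta w_k|^2\le r_k^{-d}\int_{B^d_{Rr_k}(y_k)}F_k\le CR^d .
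\]
By Lemma \ref{lem:law}(i), a subsequence of $w_k$ converges weakly in $H^2_{\loc}(\R^n)$, and strongly in $L^1_{\loc}$, to a weakly biharmonic map $w\colon\R^n\to\Sph^{m-1}$. By \eqref{eq:s3}, H\"older's inequality and \eqref{eq:s2},
\begin{align*}
\int_{Q_R}|w_k(y,z)-\phi_k(z)|\,dy\,dz&\le C_R\,r_k\int_{B_R^4}N_k(y_k,z_k+r_kz)\,dz\\
&\le C_R\|N_k(y_k,\cdot)\|_4\to0 .
\end{align*}
Hence $w(y,z)=\phi(z)$ does not depend on $y$, and $\phi_k\to\phi$ in $L^1_{\loc}(\R^4)$. Testing \eqref{eq:law} for $w$ with products $\eta_1(y)\eta_2(z)$ shows that $\phi$ is weakly biharmonic on $\R^4$. It is therefore smooth \cite{CWY}.

Finally, $\Delta\phi_k-T_kg_k\to0$ in $L^2_{\loc}$ by \eqref{eq:s2}. Passing to the limit in distributions gives $\Delta\phi=g\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:bubble} and Lemma \ref{lem:law}(ii), every profile $g$ of $(g_k)$ satisfies $\|g\|_2^2\ge\epsilon_0$. In view of \eqref{eq:s1}, Lemma \ref{lem:profile} applies. It gives finitely many profiles $g^i=\Delta\phi_i$, with $\phi_i$ nonconstant, smooth and biharmonic, such that
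\[
\Theta_\nu(x_0)=\lim_{k\to\infty}\|g_k\|_2^2=\sum_{i=1}^l\|g^i\|_2^2=\sum_{i=1}^lE(\phi_i,\R^4).\qedhere
\]
\end{proof}

The proof also shows that each $\phi_i$, extended constantly along $P$, is a weak $H^2_{\loc}$ limit of translated and dilated copies of the $u_k$.

\subsection{A concluding remark on the target $SO(m)$}

The case of $SO(m)\subset\R^{m\times m}$ is also discussed in \cite{GWX}, and our proof covers it with the following substitutions. This target lies in a sphere of radius $\sqrt m$, so the two inequalities in \eqref{eq:sphere} hold up to a constant. Put $\omega=u^T\Delta u-\Delta u^Tu$. Testing with $uA$, where $A$ is antisymmetric, shows that the biharmonic map equation is equivalent to
\[
\Delta\omega=2\sum_j\partial_j\big(\partial_ju^T\Delta u-\Delta u^T\partial_ju\big).
\]
Differentiating $u^Tu=I$ twice gives $\Delta u=u\big(\tfrac12\omega-\sum_j\partial_ju^T\partial_ju\big)$. These two formulas replace \eqref{eq:law} and the last identity in \eqref{eq:sphere}. The smoothness of weakly biharmonic maps from $\R^4$ into any closed manifold \cite{W2} replaces \cite{CWY}. The target enters the proof in no other way.

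\end{document}
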